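\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Property}
\newtheorem{remark}{Remark}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{All connections between the equilibria of the Rabinovich-Fabrikant system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Danca, Fe\v{c}kan, Kuznetsov and Chen conjectured from simulations that the Rabinovich-Fabrikant system has heteroclinic connections, and showed that the origin has none. We prove, without computer assistance, that this is the only obstruction: each of the sixteen homoclinic and heteroclinic connections between the other four equilibria occurs for infinitely many positive parameter values. We also obtain connections to stable cycles, Shilnikov horseshoes and a cycling form of chaos. For all $0<a<2b$ we determine the behavior of the orbits far out in the direction of the so-called virtual saddles.
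\end{abstract}

\emph{Rabinovich-Fabrikant system; heteroclinic orbit; homoclinic orbit; Shilnikov chaos; virtual saddle}

\section{Introduction}

The Rabinovich-Fabrikant (RF) system is a three-mode model for the self-modulation of waves in a medium with gain and loss \cite{RF}:
\begin{equation}\label{rf}
\begin{array}{l}
\dot x_1=x_2(x_3-1+x_1^2)+ax_1,\\
\dot x_2=x_1(3x_3+1-x_1^2)+ax_2,\\
\dot x_3=-2x_3(b+x_1x_2),
\end{array}
\end{equation}
with $a,b>0$. Its divergence is $2(a-b)$, and it has the symmetry $T(x_1,x_2,x_3)=(-x_1,-x_2,x_3)$. There are up to five equilibria: the origin $X_0^*$ and two symmetric pairs $X_{1,2}^*$ and $X_{3,4}^*$.

The global dynamics have been studied mainly by simulation, beginning with \cite{RF,DC}. Danca, Fe\v{c}kan, Kuznetsov and Chen \cite{DFKC} proved that $X_0^*$ has no homoclinic or heteroclinic orbit. For the other equilibria they conjectured that connections exist, in the form of numerically approximated heteroclinic orbits. Their approximations lead from $X_{3,4}^*$ to $X_{1,2}^*$, to stable cycles, to chaotic attractors, and to two distant objects that they named virtual saddles. They found no connection from $X_{1,2}^*$ to $X_{3,4}^*$, and they left homoclinic orbits aside.

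The later papers \cite{DKC,DBK} continue the numerical study and regard an analytic treatment of connecting orbits as out of reach; see also \cite{KKT}. Hopf bifurcations of (\ref{rf}) were recently treated by computer algebra in \cite{CHRW}. We know of no published existence proof for a connecting orbit of (\ref{rf}).

Here we decide exactly which connections are possible.

\vspace{3mm}
\emph{The RF system has a nonconstant orbit from $X_i^*$ to $X_j^*$ for some $a,b>0$ if and only if $i\ne0$ and $j\ne0$.}
\vspace{3mm}

\noindent We fix $\kappa=b/a$ and let $a\to0$. Theorems \ref{main} and \ref{chaos} give the following, where $\kappa_0\in(3/4,1]$ is a constant.
\begin{center}
\begin{tabular}{lll}
\hline
Behavior & Range of $\kappa$ & Values of $a$\\
\hline
$X_3^*\to X_1^*$; $X_3^*\to X_2^*$ & $\kappa>4/3$ & intervals accumulating at $0$\\
$X_3^*\to X_3^*$; $X_3^*\to X_4^*$ & $\kappa>1/2$ & sequences tending to $0$\\
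$X_1^*\to X_1^*$; $X_1^*\to X_2^*$ & $3/4<\kappa<\kappa_0$ & sequences tending to $0$\\
$X_1^*\to X_3^*$ and $X_1^*\to X_4^*$ & $3/4<\kappa<\kappa_0$ & all small $a$\\
$X_3^*\to$ stable cycle & $\kappa>2$ & intervals accumulating at $0$\\
Shilnikov horseshoes & $1/2<\kappa<2$ & intervals accumulating at $0$\\
\hline
\end{tabular}
\end{center}

Several of the tools are classical. The two integrals of the case $a=b=0$ are the wave action and the Hamiltonian of the three-mode model. We use the one-frequency averaging theorem \cite{SVM}, a count of turns near a separatrix in the manner of Neishtadt \cite{Nei}, and the canard phenomenon \cite{BCDD}. Shooting arguments for homoclinic orbits were used for the Lorenz system in \cite{HT,Leo}. The ingredients specific to this paper are a common form for the forward and the time-reversed RF system, and an explicit Lyapunov function for each of them.

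Section 2 introduces this form and studies the equilibria. Section 3 presents the Lyapunov function and applies it to the virtual saddles. Section 4 constructs the connections, and Section 5 deduces stable cycles and chaos. The Appendix contains the computation behind the Lyapunov function.

\section{System equilibria}

Let $R=\sqrt{3a^2-4ab+4}$. The nonzero equilibria are
\begin{equation}\label{equi}
\Big(\mp\sqrt{b/k},\ \pm\sqrt{bk},\ \frac a4\Big(k+\frac1k\Big)\Big),
\end{equation}
with $k=(2-R)/a$ for $X_{1,2}^*$ and $k=(2+R)/a$ for $X_{3,4}^*$. The upper signs give $X_1^*$ and $X_3^*$. The pair $X_{1,2}^*$ requires $4b>3a$.

From now on $a=\e$ and $b=\kappa\e$. A prime denotes the derivative with respect to the slow time $\tau=\e t$. The letters $c,C$ stand for positive constants independent of $\e$.

\subsection{Two charts}

We work in the invariant set $x_3>0$, $(x_1,x_2)\ne0$, and use two charts:
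\[
\begin{array}{lll}
\mbox{I:}& x=(-2\sqrt p\sin\theta,\ 2\sqrt p\cos\theta,\ q),&\\[2pt]
\mbox{II:}& x=(-2\sqrt q\cos\theta,\ 2\sqrt q\sin\theta,\ p),&\mbox{with time reversed.}
\end{array}
\]
Changing the chart exchanges $p$ and $q$ and replaces $\theta$ by $\pi/2-\theta$. The angle $\theta$ is a real variable, continuous along orbits, and $T$ acts by $\theta\mapsto\theta+\pi$. With $s=\sin\theta$, system (\ref{rf}) becomes in both charts
\begin{equation}\label{sys}
\begin{array}{l}
\dot p=2p(\e\mu-2q\sin2\theta),\\
\dot q=2q(2p\sin2\theta-\e\nu),\\
\dot\theta=1+\alpha p-(1+\alpha)q+4(q-p)s^2 .
\end{array}
\end{equation}
The table lists $\alpha,\mu,\nu$, our standing assumption on $\kappa$, the equilibrium $X$ attached to each chart, and three constants used below.
\[
\begin{array}{c|ccc|c|c|ccc}
&\alpha&\mu&\nu&\mbox{range}&X&N_*&\Lambda&\gamma=\mu-\nu-\Lambda/2\\ \hline
\mbox{I}&0&1&\kappa&\kappa>1/2&X_3^*&1+\kappa&2&-\kappa\\[2pt]
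\mbox{II}&3&\kappa&1&\kappa>3/4&X_1^*&\frac{1+\kappa}{4\kappa-3}&\frac27(4\kappa-3)&\frac17(3\kappa-4)
\end{array}
\]
Statements about (\ref{sys}) apply to both charts, each with its own time, unless one is specified. Put
\begin{gather*}
N=p+q,\qquad \omega=1+\alpha N,\qquad \lambda=1+2\alpha,\qquad \zeta=q/\omega,\qquad \xi=1-\lambda\zeta,\\
g=1+\alpha p-\tfrac12q-4ps^2,\qquad \Delta=1-(1+\alpha)N,\\
E=qg,\qquad F=p\big(\Delta+\tfrac12\lambda p+4qs^2\big)=N-\tfrac12N^2-E .
\end{gather*}
Differentiation gives the exact identities
\begin{align}
N'&=2\mu p-2\nu q=\Lambda(N-N_*)+2(\mu+\nu)\omega\xi/\lambda,\label{N}\\
E'&=2(\mu-\nu)E-2\mu q+(\mu+\nu)q^2,\label{E}\\
F'&=2(\mu-\nu)F+2\nu p-(\mu+\nu)p^2.\label{F}
\end{align}
By (\ref{N}), solutions exist for all time. For $\e=0$, the functions $N$, $E$ and $F$ are first integrals.

\subsection{$X_{1,2}^*$ and $X_{3,4}^*$}

For $\e=0$ the curve $L=\{\theta=0,\ \xi=0,\ N>1/(1+\alpha)\}$ consists of equilibria. Near $L$ we use the coordinates $N$ and
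\[
W=\sqrt\lambda\,(q-\omega/\lambda)+i\sqrt{8pq}\,s,\qquad |W|^2=\omega^2/\lambda-2E .
\]
In them the unperturbed flow is a rotation:
\begin{equation}\label{rot}
\dot N=0,\qquad \dot W=-i\sqrt{8\lambda pq}\,\cos\theta\;W .
\end{equation}
By (\ref{equi}), $X$ lies within $O(\e)$ of the point $\bar X\in L$ with $N=N_*$.

\begin{lemma}\label{local}
Let $\gamma\ne0$ and let $\e$ be small. The eigenvalues at $X$ are $\e\Lambda+O(\e^2)$ and a nonreal pair with real part $\e\gamma+O(\e^2)$. There is a neighborhood $\mathcal U$ of $\bar X$, independent of $\e$, such that every solution which stays in $\mathcal U$ for $t\ge0$ tends to $X$.

If $\gamma>0$, every solution starting in $\mathcal U$ tends to $X$ as $t\to-\infty$. If $\gamma<0$, the two unstable separatrices of $X$ follow $L$ in opposite directions, with $W=o(1)$ as $\e\to0$, up to any prescribed points of $L$.
\end{lemma}

\begin{proof}
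In the coordinates $(N,W)$, the Jacobian at $X$ differs from a rotation generator by $O(\e)$, and $\partial\dot N/\partial N=\e\Lambda$. This gives the real eigenvalue. The trace $2\e(\mu-\nu)$ gives the real part of the other two.

Divide the field by the angular velocity in (\ref{rot}). It becomes a linear rotation plus $\e$ times a smooth field, so all nonlinear terms carry the factor $\e$. Move $X$ to the origin and block-diagonalize the linear part by a matrix $I+O(\e)$. In the resulting coordinates $(n,w)$, and in the original slow time,
\[
n'=(\Lambda+O(\e))n+O(n^2+|w|^2),\qquad |w|'=(\gamma+O(\e))|w|+O(n^2+|w|^2).
\]
Hence $(\Lambda n^2+\gamma|w|^2)'\ge c(n^2+|w|^2)$ in a fixed ball. The statements about $\mathcal U$ follow.

Let $\gamma<0$. On the separatrices this quadratic form is positive, so $|w|\le C|n|$ and $|n|$ increases. For every small $\delta$ they therefore reach $n=\pm\delta$ with $|w|\le C\delta$. The system averaged over (\ref{rot}) has a saddle at $\bar X$, and by (\ref{N}) its unstable manifold is $L$. Since $\delta$ is arbitrary, the averaging theorem gives the last statement.
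\end{proof}

We call the separatrix that starts towards smaller $N$ \emph{inner}, and the other one \emph{outer}.

\begin{remark}
Short connections $X_3^*\to X_1^*$ also arise from a local bifurcation. The characteristic polynomial at (\ref{equi}) is
\[
z^3+2(b-a)z^2+\tfrac12ab(k^2+7k^{-2})z+2ab(k+k^{-1})(2-ak).
\]
For $0<a<2$ and $R=0$ it has one zero root and two stable roots. For small $R>0$ the two equilibria are thus joined along a center manifold. If $a=0.1$, this happens for $b$ just below $10.075$. The connections constructed below are global.
\end{remark}

\section{Virtual saddles}

Let $f=\tan\theta$ in chart I and $f=\sin\theta\cos\theta$ in chart II. For constants $\beta>0$ and $N_0\ge3$, define
\[
B=\frac{\nu+\alpha(\mu+\nu)p}{\omega},\qquad
G=\frac q{\omega^2}\big[g+2\e(B+\beta\xi)f\big],\qquad G_*=\frac1{2\lambda},
\]
and a region $\Omega$ with side $\Sigma$ by
\[
\begin{array}{lll}
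\mbox{I:}&\Omega=\{G>0,\ |\theta|\le\pi/4\},&\Sigma=\Omega\cap\{|\theta|=\pi/4\},\\[2pt]
\mbox{II:}&\Omega=\{G>0,\ |\theta|\le\pi/2,\ N\ge N_0\},&\Sigma=\Omega\cap\{N=N_0\}.
\end{array}
\]
Whenever $\Omega$ is used in chart II, we assume $\kappa\le1$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lyap}
One can choose $\beta$ and $N_0$ so that, for small $\e$, we have $G\le C\zeta$ in $\Omega$ and
\begin{align}
G_*-G&=\frac{\xi^2}{2\lambda}+\frac{4\zeta ps^2}{\omega}+O(\e|s|),\label{Ga}\\
G'&\ge\zeta\big[c(G_*-G)-C\e|s|\big].\label{Gb}
\end{align}
In chart I we also have $q\le3$, $x_1^2\le2$ and $g\ge-C\e|s|$, and all these estimates hold for arbitrary $\e$ in the part of $\Omega$ where $\e|s|$ is small. In chart II we have $|\theta|<\pi/2$ in $\Omega$, and $\beta,N_0,c,C$ do not depend on $\kappa$.
\end{lemma}

In particular,
\begin{equation}\label{Gc}
G'\ge c\zeta\quad\mbox{in }\Omega\cap\{G\le G_*/2\},
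\end{equation}
so a solution can leave $\Omega$ only through $\Sigma$.

\begin{lemma}\label{trap}
Fix $M$. For small $\e$, every solution which stays in $\Omega\cap\{N\le M\}$ for $t\ge0$ tends to $X$.
\end{lemma}

\begin{proof}
By (\ref{Gc}), $G$ is bounded away from zero along the solution, and hence so is $\zeta$. By (\ref{Gb}), eventually $G_*-G\le C\e$. Then (\ref{Ga}) gives $\xi=O(\sqrt\e)$ and $ps^2=O(\e)$. Since $\Lambda>0$ and $N$ is bounded, (\ref{N}) forces $N-N_*=O(\sqrt\e)$ from then on. The solution thus stays in $\mathcal U$, and Lemma \ref{local} applies.
\end{proof}

The virtual saddles of \cite{DFKC} lie far out in the $x_2$-direction, where divergence was later observed numerically \cite{DKC,DBK}. The following description of that region does not require small parameters.

\begin{theorem}\label{escape}
Let $0<a<2b$ and $\delta>0$. There is $Y$ such that every solution of (\ref{rf}) starting in
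\[
x_3>0,\qquad x_1^2+x_3/2\le1-\delta,\qquad |x_2|\ge Y
\]
satisfies $x_1\to0$ and $x_3\to1$ as $t\to\infty$, and $e^{-at}x_2$ has a finite nonzero limit.
\end{theorem}

\begin{proof}
By symmetry, take $x_2>0$, and use chart I. Fix $s_0\in(0,1/2)$ with $\e s_0$ so small that Lemma \ref{lyap} and (\ref{Gc}) hold in $\Omega\cap\{|s|\le s_0\}$. In the part of this set where $N$ is large,
\[
s^2=\frac{x_1^2}{4p}\le\frac1{2(N-3)}<s_0^2,\qquad N'=2N-2(1+\kappa)q\ge2N-6(1+\kappa)>0 .
\]
This part is therefore forward invariant, and it contains the initial points if $Y$ is large. The equation for $N$ shows that $e^{-2\tau}N$ has a positive limit. In particular $s\to0$. As $\zeta$ is bounded away from zero, (\ref{Gb}) and (\ref{Ga}) give $\xi\to0$ and $x_1\to0$. Finally, $x_2^2=4N+O(1)$.
\end{proof}

\begin{remark}
These orbits wind around the line $x_1=0$, $x_3=1$ with angular velocity about $\sqrt2|x_2|$, which grows like $e^{at}$. No fixed step size resolves this indefinitely. This suggests that the outward scrolls seen at the virtual saddles are produced by the discretization.
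\end{remark}

\section{Homoclinic and heteroclinic orbits}

Let $\Gamma$ be the inner separatrix of $X_3^*$.

\begin{theorem}\label{main}
There is $\kappa_0\in(3/4,1]$ such that the following holds for $a=\e$, $b=\kappa\e$.
\begin{itemize}
\item[i)] If $\kappa>1/2$ and $j\in\{3,4\}$, then $\Gamma$ tends to $X_j^*$ for a sequence of values $\e\to0$.
\item[ii)] If $3/4<\kappa<\kappa_0$ and $j\in\{1,2\}$, then there is a nonconstant orbit from $X_j^*$ to $X_1^*$ for a sequence of values $\e\to0$.
\item[iii)] If $\kappa>4/3$ and $j\in\{1,2\}$, then $\Gamma$ tends to the sink $X_j^*$ for a sequence of values $\e\to0$. Each of these connections persists on an open set of parameters $(a,b)$.
\item[iv)] If $3/4<\kappa<\kappa_0$, then for every sufficiently small $\e$ there are at least $1/\e$ orbits from each of $X_{1,2}^*$ to each of $X_{3,4}^*$.
\end{itemize}
\end{theorem}

Applying $T$ gives all sixteen connections. Together with the result of \cite{DFKC} on $X_0^*$, this proves the statement in the Introduction. The bound $4/3$ is sharp in the sense that $X_{1,2}^*$ are saddles for $3/4<\kappa<4/3$ and small $\e$, by Lemma \ref{local}.

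The mechanism is as follows. The inner separatrix falls towards the origin and leaves it close to the plane $q=0$, after a number of turns that tends to infinity as $\e\to0$. Its phase decides how long it stays near that plane, and hence where it goes next.

\subsection{The inner separatrix}

By (\ref{sys}), (\ref{E}) and (\ref{F}), we can fix $n_0\in(0,1/8)$ such that, in both charts,
\begin{equation}\label{small}
\dot\theta,\quad \frac Eq,\quad \frac Fp,\quad -\frac{E'}{2\nu E},\quad \frac{F'}{2\mu F}\ \in[0.9,\,1.1]\qquad\mbox{for }N\le n_0 .
\end{equation}
A pair $(\e,P)$, where $P$ is a point $(p,q,\theta)$, is called \emph{$\varrho$-flat} if
\[
\e\le\varrho,\qquad N=n_0,\qquad e^{-\varrho/\e}\le q\le\varrho .
\]

\begin{lemma}\label{pass}
Let a solution start at $N=n_0$, $p=p_0$, where $p_0\to0$ and $\e\ln p_0\to0$ as $\e\to0$. Then it enters $N<n_0$ and returns transversally to $N=n_0$ at a point $P$, and $(\e,P)$ is $o(1)$-flat. Meanwhile $\theta$ increases by between $0.4$ and $0.7$ times $\ln(1/p_0)/(\mu\e)$.
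\end{lemma}

\begin{proof}
On bounded slow intervals $p=o(1)$ and $N'<0$. Since $F$ grows exponentially, the solution returns after a finite slow time $\tau_0$, and $\tau_0\to\infty$. Since $E$ decays exponentially, at the return $q=o(1)$, $p=n_0-o(1)$ and $N'>0$. Now (\ref{small}) gives
\[
1.8\mu\tau_0\le\ln(1/p_0)+O(1)\le2.2\mu\tau_0,\qquad \ln(1/q)=O(\tau_0),
\]
and the increase of $\theta$ lies between $0.9\tau_0/\e$ and $1.1\tau_0/\e$.
\end{proof}

\begin{lemma}\label{inner}
Let $\gamma<0$. For small $\e$ the inner separatrix of $X$ contains a point $P_\e$, continuous in $\e$, such that $(\e,P_\e)$ is $o(1)$-flat and $\theta(P_\e)\to+\infty$ as $\e\to0$.
\end{lemma}

\begin{proof}
Fix a small $\sigma>0$; the constants below do not depend on it. By Lemma \ref{local}, the separatrix follows $L$ until $\Delta=-\sigma$. There $\theta=o(1)$, $p=\sigma/\lambda+o(1)$ and $F=-\sigma^2/(2\lambda)+o(1)$. Count $\tau$ from this moment. By (\ref{N}),
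\begin{equation}\label{Delta}
\Delta'=2\nu(1-\Delta)-2(1+\alpha)(\mu+\nu)p .
\end{equation}

While $|\Delta|\le\sigma$, we have $F\ge p^2/4-\sigma^2$, so $F'\le Cp\le C\sqrt{F+2\sigma^2}$. Hence $\sqrt{F+2\sigma^2}$ and $p$ are $O(\sigma+\tau)$. By (\ref{Delta}), $\Delta$ reaches $\sigma$ at a slow time $O(\sigma)$. At that moment $F\le C\sigma^2$. Also $\e\ln p\ge-C\sigma-o(1)$, because $|\dot p|\le Cp$.

Next consider the interval on which $N\ge n_0$ and $\Delta'\ge\nu n_0$. Its slow length is bounded. On it $p\Delta\le F$ and $p^2\le2F$, so (\ref{F}) and (\ref{Delta}) give
\[
-CF\le F'\le p\Delta'+CF,\qquad\mbox{and hence}\qquad (F/\Delta)'\le CF/\Delta .
\]
Thus $p\le F/\Delta\le C\sigma$, which by (\ref{Delta}) keeps $\Delta'>\nu n_0$. The separatrix therefore reaches $N=n_0$ transversally, with $p\le C\sigma$ and $|\theta|\le C/\e$. The lower bound on $F'$ shows that still $\e\ln p\ge-C\sigma-o(1)$.

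As $\sigma$ is arbitrary, Lemma \ref{pass} applies. Let $P_\e$ be the return point. Then $\e\theta(P_\e)\to+\infty$, and $P_\e$ is continuous because both crossings of $N=n_0$ are transversal.
\end{proof}

\subsection{Motion near $q=0$}

Let $J\subset(1/(4-\alpha),\infty)$ be a compact interval, and put $g_0=\omega-4Ns^2$. For $N\in J$,
\[
\dot\theta=g_0+O(q),\qquad \dot q/q=-\partial_\theta g_0+O(q+\e),\qquad \dot N=O(\e).
\]
The zeros of $g_0$ in $\theta$ are simple, and they are alternately attracting and repelling for $\dot\theta=g_0$. Take $\eta$ small and then $d$ and $\e$ much smaller. While $N\in J$ and $q\le d$, a solution cannot enter the $\eta$-neighborhood of a repelling zero, nor leave that of an attracting zero.

Such a segment of a solution therefore has at most three parts. In the first it is near a repelling zero, and $q$ decays exponentially in $t$. The second has bounded duration. In the third it is near an attracting zero, and
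\begin{equation}\label{growth}
\dot q/q=2\sqrt{\omega(4N-\omega)}+O(\eta).
\end{equation}
In particular, if $q\ge v$ on the segment, its duration is at most $C\ln(C/v)$.

\begin{lemma}\label{linger}
Given $J$ and $c_0,\tau_0>0$, there is $v_0>0$ with the following property for small $\e$. Suppose that a solution has $N\in J$ on a slow interval of length at least $\tau_0$, and that a $C^1$ function $V$ on this interval satisfies
\[
e^{-v_0/\e}\le V\le q/c_0,\qquad |V'|\ge c_0q .
\]
Then $\max V\ge v_0$. The number $v_0$ can be chosen uniformly for bounded $\kappa$.
\end{lemma}

\begin{proof}
The function $V$ is monotone. Traverse the interval in the direction in which it increases. Once $V\ge v$, we have $q\ge c_0v$, so $q\ge d$ occurs within time $C\ln(C/v)$. Since $|\dot q|\le Cq$, the function $V$ gains at least $c\e$ during the next unit of time. For small $\sigma$, the first $\lceil\sigma/\e\rceil$ gains take time at most
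\[
C+\frac{Cv_0}\e+C\sum_{1\le j\le\sigma/\e}\ln\frac C{j\e}\le\frac C\e\Big(v_0+\sigma\ln\frac1\sigma\Big).
\]
Put $v_0=c\sigma$, and choose $\sigma$ so small that this is less than $\tau_0/\e$.
\end{proof}

Fix $M>1$. For the solution issued from a $\varrho$-flat pair, the \emph{first arc} is the maximal initial segment on which $g\ge0$ and $N\le M$. In statements about flat pairs, $o(1)$ refers to $\varrho\to0$ and is uniform. We write $\hat E=e^{2(\nu-\mu)\tau}E$. By (\ref{E}), for bounded $\tau$,
\begin{equation}\label{hatE}
\hat E'\le-cq\qquad\mbox{if }q\le\mu/(\mu+\nu).
\end{equation}

\begin{lemma}\label{arc}
For small $\varrho$, on the first arc we have
\[
q=o(1),\qquad N'=2\mu N+o(1),\qquad \e\ln q\ge-2N/\mu .
\]
Its duration and the variation of $\theta$ on it are at most $C_0/\e$, for some constant $C_0$.
\end{lemma}

\begin{proof}
Let $d>0$ be small and fixed, and suppose that $q$ first reaches $d$ at a time $t_*$ of the arc. Until then $N'\ge\mu N$, so the slow time is bounded, and (\ref{hatE}) gives $0\le\hat E\le\hat E(0)=o(1)$. Hence $g(t_*)=o(1)$. Since $g\ge1-(4-\alpha)N+q/2$, we obtain
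\[
(4-\alpha)N(t_*)\ge1+d/2-o(1).
\]
Also $\hat E\ge c\e$ for $t\le t_*-1$, by (\ref{hatE}). Lemma \ref{linger}, applied to $V=\hat E$ on the segment $1+d/4\le(4-\alpha)N\le1+d/3$, now contradicts $\hat E=o(1)$.

Thus $q=o(1)$. The remaining claims follow from (\ref{N}) and from $(\e\ln q)'=\dot q/q\ge-4N-o(1)$.
\end{proof}

Let $\vartheta\in\frac\pi2\mathbb Z$. A flat pair \emph{arrives} if its first arc contains a point with $\theta=\vartheta$. At such a point
\[
\dot\theta=g-\tfrac12\lambda q+4qs^2>0,
\]
because $g\ge1-o(1)$ if $s=0$, and $\lambda<8$ if $s^2=1$. So the arrival point is unique. The arriving pairs form a closed subset of the $\varrho$-flat pairs, and the arrival point is continuous on it.

A path $(\e_r,P_r)$, $0\le r\le1$, of $\varrho$-flat pairs is \emph{sweeping for $\vartheta$} if
\[
\theta(P_0)\ge\vartheta,\qquad \theta(P_1)<\vartheta-C_0/\e_1 .
\]

\begin{lemma}\label{sweep}
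For small $\varrho$, a sweeping path has a subinterval $[r_0,r_1]$ on which all pairs arrive. The arrival point has $N=n_0$ for $r=r_0$, and it has $N=M$ or $g=0$ for $r=r_1$.
\end{lemma}

\begin{proof}
Let $r_0$ be the last value with $\theta(P_r)=\vartheta$. Consider the condition that the pair arrives, with $g>0$ and $N<M$ up to and including the arrival. It is open on $[r_0,1]$ by transversality. It holds at $r_0$ and fails at $1$. Let $r_1$ be its first failure. This pair still arrives, by closedness. Along the first arc $N$ strictly increases and $\hat E$ strictly decreases, so the equality $N=M$ or $g=0$ must occur at the arrival point itself.
\end{proof}

\begin{remark}\label{paths}
Lemma \ref{inner} supplies sweeping paths. Given any small $\e_1$, take $\vartheta>\theta(P_{\e_1})+C_0/\e_1$, and then $\e_0<\e_1$ with $\theta(P_{\e_0})\ge\vartheta$. The path $(\e,P_\e)$, $\e_0\le\e\le\e_1$, is sweeping for $\vartheta$, and the residue of $\vartheta$ modulo $2\pi$ can be prescribed.
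\end{remark}

\subsection{$X_{3,4}^*\to X_{3,4}^*$ and $X_{1,2}^*\to X_{1,2}^*$}

Let $\vartheta\in\pi\mathbb Z$, and let $N_1\in(n_0,M)$ be a constant. A flat pair is \emph{captured} if it arrives with $N\ge N_1$ and its solution afterwards stays in the translate of $\Omega\cap\{N\le M\}$ by the angle $\vartheta$. At arrival $G=E/\omega^2>0$, so by (\ref{Gc}) the captured pairs form a closed set. By Lemma \ref{trap}, their solutions tend to $X$ if $\vartheta/\pi$ is even, and to $TX$ if it is odd.

\begin{prop}\label{capture}
There is $\kappa_0\in(3/4,1]$ such that the following holds in chart I for $\kappa>1/2$, and in chart II for $3/4<\kappa<\kappa_0$. For suitable $N_1,M$ and small $\varrho$, every path that is sweeping for some $\vartheta\in\pi\mathbb Z$ contains a captured pair.
\end{prop}

\begin{proof}
By symmetry take $\vartheta=0$. Since $g>0$ at arrival, Lemma \ref{sweep} gives a parameter interval on which the arrival value of $N$ stays in $[N_1,M]$ and runs from $N_1$ (the lower end) to $M$ (the upper end). Restart the solutions at their arrival points, which lie in $\Omega\setminus\Sigma$ for the values of $N_1$ chosen below.

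Let $\mathcal A$ be the set of parameters whose solution reaches $N>M$ without having left $\Omega$. Let $\mathcal B$ be the set of those whose solution leaves $\Omega$. The set $\mathcal B$ is open. The upper end is in $\mathcal A$, since $N'>0$ at arrival. We shall prove:
\begin{itemize}
\item[(a)] solutions belonging to $\mathcal A$ never meet $\Sigma$;
\item[(b)] the lower end belongs to $\mathcal B$.
\end{itemize}
By (a), $\mathcal A$ is open and disjoint from $\mathcal B$. So $\mathcal B$ has a boundary point, and this point lies in neither set. It is captured.

\emph{The solution at the lower end.} We shall take $N_1=5/8$ in chart I and $N_1>3$ in chart II. In both cases
\[
\sqrt{\omega(4N-\omega)}>\tfrac43N\qquad\mbox{on }J=[N_1,\tfrac{14}5N_1].
\]
The solution at the lower end starts at $\theta=0$ with $\e\ln q\ge-2N_1/\mu$. After a bounded time it is near the attracting zero of $g_0$ in $(0,\pi/2)$. From then on, while $q\le d$ and $N\in J$, (\ref{growth}) and $0<N'\le2\mu N$ give
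\[
\frac{d(\e\ln q)}{dN}\ge\frac4{3\mu}.
\]
Since $\frac43\cdot\frac95>2$, it reaches $q=d$ before $N=\frac{14}5N_1$.

\emph{Chart I.} Take $M=3(1+\kappa)+1$. By Lemma \ref{lyap}, $N'>0$ in $\Omega\cap\{N\ge M\}$, and $N\le4<M$ on $\Sigma$. For (a) it therefore suffices to show that no solution of the family meets $\Sigma$ tangentially before leaving $\Omega$.

On $\Sigma$ we have $g=1-q/2-2p\ge-C\e$ and $\dot\theta=g+3q/2$. At a tangency, then, $q=O(\e)$, $G=O(\e)$ and $N=1/2+O(\e)$. By (\ref{Gc}), $G'\ge cq$ at all earlier times. Since $N'\ge-2\kappa q$, it follows that $N\ge5/8-O(\e)$, a contradiction.

For (b), consider the point where the solution at the lower end reaches $q=d$. There $5/8\le N\le7/4$, $c\le\theta<\pi/4$, and $U=\sqrt{8pq}\,s$ has a value $U_0\ge c$. Along the unperturbed orbit through this point,
\[
U^2+(q-1)^2=\mbox{const},\qquad \dot q=U^2\cot\theta .
\]
While $0<\theta<\pi/3$, we have $d\le q\le7/4$. Taking $d\le1/4$, we get $U\ge U_0$ and $\dot q\ge U_0^2/2$. So this orbit cannot return to $\theta=0$, and it reaches $\theta=\pi/3$ in bounded time. By continuous dependence, the true solution leaves $\Omega$.

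\emph{Chart II.} Here $c,C,K_1,K_2,N_1,G_1$ are independent of $\kappa\in(3/4,1]$. While $G\le G_*/2$, we have $G'\ge c\zeta$ and $(\ln N)'\ge-C\zeta$. During that time $N$ cannot decrease by more than a fixed factor $K_1>1$. Put $N_1=2K_1N_0$. Then no solution of the family meets $\Sigma$ while $G\le G_*/2$.

At the lower end, one unit of time after $q=d$, we have $G\ge c\e$ and $N\le3N_1$. Since $N'\le2N$, a fixed slow time must pass before $N=4N_1$. Either $G$ reaches $G_*/2$ in this time, or Lemma \ref{linger} applies to $V=G$ with $J=[N_0,4N_1]$. In both cases $G$ reaches a constant $G_1\in(0,G_*/2]$ while $N\le4N_1$.

Every solution of the family starts with $G=o(1)$ and reaches $G=G_1$ in finite time, because $G'\ge cG$ until then. Call the rest of its stay in $\Omega$ the second stage, and count $\tau$ from its beginning. There $\zeta\ge c$, so (\ref{Gb}) and (\ref{Ga}) give $|\xi|\le C(e^{-c\tau}+\sqrt\e)$. By (\ref{N}),
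\[
\big|(\ln N)'-\Lambda(1-N_*/N)\big|\le C(e^{-c\tau}+\sqrt\e).
\]
The exponential is integrable. Hence, once $C\sqrt\e<\Lambda/4$, there is $K_2>2$ such that in the second stage:
\begin{itemize}
\item if $N\le N_*/K_2$ at some time, then $N\le N_*/2$ for the rest of the stage, and the solution leaves $\Omega$ in finite time;
\item if $N\ge K_2N_*$ at some time, then $N\ge2N_*$ at all later times.
\end{itemize}

Since $N_*\to\infty$ as $\kappa\downarrow3/4$, we can choose $\kappa_0$ so that $N_*>4K_2N_1$ for $\kappa<\kappa_0$. The first alternative then gives (b). Put $M=K_1K_2N_*$. A solution belonging to $\mathcal A$ has $N\ge K_2N_*$ at some time of its second stage. By the two alternatives, it meets $\Sigma$ neither earlier nor later. This is (a).
\end{proof}

Property \ref{capture} and Remark \ref{paths} prove part i) of Theorem \ref{main} in chart I, and part ii) in chart II.

\subsection{$X_{3,4}^*\to X_{1,2}^*$}

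\begin{prop}\label{sink}
In chart I, let $\kappa>4/3$ and let $\varrho$ be small. Every path that is sweeping for some $\vartheta\in\pi/2+2\pi\mathbb Z$ contains a pair whose solution tends to $X_1^*$.
\end{prop}

\begin{proof}
Put $m=(4N-1)/7$, so that
\begin{equation}\label{gm}
g=1-\tfrac12q-x_1^2=\tfrac72q-7m+x_2^2 .
\end{equation}
Take the pair $r_1$ of Lemma \ref{sweep}. At its arrival point $x_2=0$, $x_1<0$, $q=o(1)$ and $g\ge0$. By (\ref{gm}), $N<M$ there. Hence $g=0$ and $m=o(1)$.

Moreover $\e\ln q=o(1)$ at arrival. Indeed, fix a small $\sigma>0$. While $N\le1/4-\sigma$ we have $g\ge4\sigma$, so $|E'|\le CE/\sigma$ and $\e\ln q$ changes by $o(1)$. The rest of the arc takes slow time $O(\sigma)$, and there $\e\ln q$ changes by $O(\sigma)$.

Restart the solution at the arrival point, and fix a small $m_0>0$. If $E\le0$, then $q\le2m$ by (\ref{gm}). So (\ref{hatE}) and (\ref{N}) show that, until $m=m_0$, we have $E<0$ and $m'\ge c$. Also $x_1$ stays negative, since $x_1^2\ge1-q/2$. After one unit of time $-\hat E\ge c\e q(0)$. Lemma \ref{linger}, applied to $V=-\hat E$ on the segment $\sigma/2\le m\le\sigma$, shows that at $m=\sigma$ the quantity
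\[
h=\sqrt{-2E/7}
\]
is at least a positive constant depending on $\sigma$ but not on $\varrho$.

By (\ref{gm}),
\begin{equation}\label{circle}
(q-m)^2+\tfrac27qx_2^2=m^2-h^2 .
\end{equation}
The left side equals $|W|^2/7$, where $W$ is the coordinate of chart II. Thus the region $0<h\le m\le m_0$, $x_1<0$ is filled by the circles (\ref{rot}) around the curve $L$ of chart II, which is $h=m$. The averaging theorem applies on compact parts of this region.

On each circle $q=m+\sqrt{m^2-h^2}\cos\varphi$. By (\ref{rot}), $|dt/d\varphi|$ is proportional to
\[
(qx_1^2)^{-1/2}=\frac1q\Big(\frac{7h^2}{2q^2}+\frac1q-\frac12\Big)^{-1/2}.
\]
The last factor increases with $q$. By Chebyshev's integral inequality, the time average of $q$ therefore satisfies
\[
\langle q\rangle\ge2\pi\Big/\int_0^{2\pi}\frac{d\varphi}q=h .
\]
From (\ref{circle}) we also have $\langle q^2\rangle\le2m\langle q\rangle-h^2$. For $(1+\kappa)m_0\le1$, the averages of (\ref{N}) and (\ref{E}) now give
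\begin{align*}
7m'&=2+14m-8(1+\kappa)\langle q\rangle\le2+14m-8(1+\kappa)h,\\
7h'&=7(1-\kappa)h+\frac{2\langle q\rangle-(1+\kappa)\langle q^2\rangle}h\ge2+(8-6\kappa)h-2(1+\kappa)m .
\end{align*}
Hence $h$ increases if $m_0$ is small, and
\[
7(m-h)'\le(16+2\kappa)(m-h).
\]

The averaged solution starting at $m=\sigma$ thus reaches $m=m_0$ with $m-h\le C\sigma$, where $C$ is independent of $\sigma$. On $L$ the averaged motion, in the original time, is towards $\bar X$. If $\sigma$ is small enough, the averaged solution therefore enters a prescribed small ball around $\bar X$ in bounded slow time. For small $\varrho$ the true solution then enters the neighborhood $\mathcal U$ of chart II. In that chart $\gamma=(3\kappa-4)/7>0$ and time is reversed, so the solution tends to $X_1^*$ by Lemma \ref{local}.
\end{proof}

Replacing $\vartheta$ by $\vartheta+\pi$ gives $X_2^*$. With Remark \ref{paths}, this proves part iii). The connections persist because the sinks are hyperbolic and $\Gamma$ depends continuously on $(a,b)$.

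\subsection{$X_{1,2}^*\to X_{3,4}^*$}

Let $3/4<\kappa<\kappa_0$, so that Property \ref{capture} holds in both charts. Take a common $C_0$ and $\varrho$, fix a small $\e$, and put $\ell=\ln(1/\e)$. In chart I consider the rectangle
\[
\mathcal R=\{N=n_0,\ \ \e^4\le p\le\e,\ \ \pi/2\le\theta\le\pi/2+2C_0/\e\}.
\]

In chart II its points are flat, and their angle ranges from $0$ to $-2C_0/\e$. Fix $\vartheta_-\in\{0,-\pi\}$. Every path in $\mathcal R$ joining the two sides $\theta=\mbox{const}$ is sweeping for $\vartheta_-$, when suitably oriented. It therefore meets the closed set $\mathcal C_-\subset\mathcal R$ of points captured in chart II. Orbits through $\mathcal C_-$ come from $X_1^*$ if $\vartheta_-=0$, and from $X_2^*$ otherwise.

In chart I, Lemma \ref{pass} maps $\mathcal R$ continuously to flat points. The image of the side $p=\e^4$ has $\theta\ge1.6\ell/\e$, and the image of the side $p=\e$ has $\theta\le(0.7\ell+C)/\e$. Fix
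\[
\vartheta_+\in\pi\mathbb Z\cap[\ell/\e,\ 1.5\ell/\e].
\]
Every path joining these two sides is mapped to a path that is sweeping for $\vartheta_+$. It therefore meets the closed set $\mathcal C_+\subset\mathcal R$ of points whose images are captured. Orbits through $\mathcal C_+$ tend to $X_3^*$ or $X_4^*$, according to the parity of $\vartheta_+/\pi$.

No component of $\mathcal R\setminus\mathcal C_\pm$ meets both sides of the corresponding pair. Define $\phi_\pm=-\mathrm{dist}(\cdot,\mathcal C_\pm)$ on the components that meet the first side, and $\phi_\pm=\mathrm{dist}(\cdot,\mathcal C_\pm)$ elsewhere. These functions are continuous, nonpositive on the first side and nonnegative on the opposite one. By the Poincar\'e-Miranda theorem they have a common zero. This point of $\mathcal C_-\cap\mathcal C_+$ lies on the required heteroclinic orbit.

The total increase of $\theta$ along this orbit is $\vartheta_++\vartheta_--\pi/2+o(1)$. So, for fixed $\vartheta_-$, different values of $\vartheta_+$ give different orbits. For small $\e$ there are more than $1/\e$ admissible values of each parity. This proves part iv) and completes the proof of Theorem \ref{main}. \hfill$\Box$

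\section{Stable cycles and chaos}

We use two theorems of Shilnikov; see \cite[Chapter 13]{SSTC} and \cite{Tre}. Let a smooth three-dimensional system have a homoclinic loop to an equilibrium with one eigenvalue $\lambda_u>0$ and a nonreal pair with real part $-\lambda_s<0$.
\begin{itemize}
\item[(S1)] If $\lambda_s<\lambda_u$, every neighborhood of the loop contains suspended Smale horseshoes.
\item[(S2)] Let $\lambda_s>\lambda_u$. If, in a sufficiently close system, the separatrix returns on the side of the local stable manifold from which it left, then it tends to an exponentially stable cycle.
\end{itemize}

\begin{theorem}\label{chaos}
Let $a=\e$ and $b=\kappa\e$. Each of the following holds on an open set of values of $\e$ accumulating at $0$.
\begin{itemize}
\item[i)] For $1/2<\kappa<2$, the system has Smale horseshoes.
\item[ii)] For $1/2<\kappa<2$, it has a compact hyperbolic set of positive topological entropy whose orbits pass alternately near $X_3^*$ and $X_4^*$.
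\item[iii)] For $\kappa>2$, the separatrix $\Gamma$ tends to a stable cycle.
\end{itemize}
\end{theorem}

\begin{proof}
All three properties persist under small perturbations, so it suffices to find sequences $\e\to0$. By Lemma \ref{local}, $\lambda_s/\lambda_u\to\kappa/2$ at $X_3^*$. Part i) follows from (S1) and the loops of Theorem \ref{main} i).

If $\Gamma$ tends to $X_4^*$, then $\Gamma$ and $T\Gamma$ form a heteroclinic cycle. Since $T$ acts freely off the $x_3$-axis, this cycle is a homoclinic loop of the smooth quotient system. Apply (S1) there and take the preimage of a horseshoe. This proves ii).

For iii), take $\vartheta\in2\pi\mathbb Z$ and the value $\e_*$ found in the proof of Property \ref{capture} as a boundary point of $\mathcal B$. At $\e_*$ the separatrix is a loop. After arrival it stays in the interior of $\Omega$, because tangencies with $\Sigma$ were excluded. For $\e\in\mathcal B$ close to $\e_*$, it therefore stays in $\Omega$ from arrival until it is close to $X_3^*$.

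It cannot then lie on the local stable manifold, which is contained in $\Omega$. Nor can it leave along the outer separatrix, which by Lemma \ref{local} runs in the interior of $\Omega$ to $N>M$; that would put $\e$ in $\mathcal A$. So it returns on the side of the inner separatrix, and (S2) applies.
\end{proof}

\begin{remark}
In \cite{DFKC}, Shilnikov's eigenvalue condition was found numerically for $a=0.1$ and $0.13<b<0.199$, but neither connections nor chaos were detected there. Theorems \ref{main} and \ref{chaos} show that every ray through this segment carries infinitely many Shilnikov loops, with their horseshoes.
\end{remark}

\section*{Conclusion}

The RF system has true heteroclinic orbits, and every connection between equilibria that avoids the origin occurs. This includes the homoclinic loops and the connections $X_{1,2}^*\to X_{3,4}^*$, which the simulations of \cite{DFKC} did not reveal.

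Theorems \ref{main} and \ref{chaos} are asymptotic. We have not estimated how small $a$ or $\kappa_0-3/4$ must be, so they do not certify the individual examples computed at $a=0.1$. The connections leaving $X_{1,2}^*$ are obtained for $b<a$, where the flow expands volume. The horseshoes are not attractors, and the observed connections to chaotic attractors are not treated here.

\section*{Appendix}

\noindent\textbf{Proof of Lemma \ref{lyap}}

\noindent Take $\beta\le1$. In chart I we have $B=\kappa$, $\xi=1-q$ and $g=1-q/2-x_1^2$. If $\e|s|$ is small, $G>0$ implies $q\le3$, $x_1^2\le2$ and $g\ge-C\e|s|$.

In chart II, $B$ and $\xi$ are bounded, so $G>0$ implies $g\ge-C\e$. Hence $p\ge(N-3)/7$ and $4s^2\le3+2/p$. For large $N_0$ this excludes $|\theta|=\pi/2$.

In both charts $\zeta$ is bounded and $G\le C\zeta$. Formula (\ref{Ga}) follows from
\[
\frac E{\omega^2}=\frac{1-\xi^2}{2\lambda}-\frac{4\zeta ps^2}\omega .
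\]

Write the field (\ref{sys}) as $\mathcal D_0+\e\mathcal D_1$, where $\mathcal D_1=2\mu p\,\partial_p-2\nu q\,\partial_q$. Then $\mathcal D_0N=0$, $\mathcal D_0q=4pq\sin2\theta$ and $\mathcal D_0\theta=\dot\theta=\omega\xi+4(q-p)s^2$. From (\ref{N}) and (\ref{E}),
\[
\Big(\frac E{\omega^2}\Big)'=-\frac{2q}{\omega^2}\Big[B\dot\theta+\frac{4s^2(\mu p-\nu q)}\omega\Big].
\]
Therefore
\[
G'=\frac{2\zeta}\omega(Q+\beta Q_1)+2\e f\,\mathcal D_1\frac{q(B+\beta\xi)}{\omega^2},
\]
where the last term is $O(\e\zeta|s|)$ and
\begin{align*}
Q&=B(f_\theta-1)\dot\theta+4pf\sin2\theta\,\frac{\nu+\alpha(\mu+\nu)(p-q)}\omega-\frac{4s^2(\mu p-\nu q)}\omega,\\
Q_1&=\xi f_\theta\dot\theta+4p(2\xi-1)f\sin2\theta .
\end{align*}

In chart I, where $4ps^2=x_1^2$ and $|f|\le1$, we obtain
\[
Q=(2\kappa-1)x_1^2+\kappa f^2\big(g+\tfrac72q\big),\qquad Q_1\ge\xi^2-C(x_1^2+qf^2).
\]
Since $\kappa>1/2$, it follows that $Q\ge c(x_1^2+qf^2)-C\e|s|$.

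In chart II, for large $N_0$ and uniformly in $3/4<\kappa\le1$,
\begin{gather*}
Q=\frac{2s^2}\omega\Big[\big(\nu+3(\mu+\nu)p\big)(p-1)+4\nu q\cos^2\theta-2\mu p+2\nu q\Big]\ge cNs^2,\\
Q_1\ge\omega\xi^2-CNs^2 .
\end{gather*}

For small $\beta$, in both charts,
\[
Q+\beta Q_1\ge c(\omega\xi^2+ps^2)-C\e|s| .
\]
Together with (\ref{Ga}) and the boundedness of $\zeta$, this gives (\ref{Gb}). \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{BCDD} E. Beno\^{\i}t, J.-L. Callot, F. Diener, M. Diener, Chasse au canard, \emph{Collect. Math.} 32 (1981), 37--119.

\bibitem{CHRW} C. Chen, B. Huang, V. Romanovski, L. Wang, Elimination methods for computing invariant algebraic surfaces and Hopf bifurcations, arXiv:2611.32912 (2026).

\bibitem{DBK} M.-F. Danca, P. Bourke, N. Kuznetsov, Graphical structure of attraction basins of hidden chaotic attractors: the Rabinovich-Fabrikant system, \emph{Int. J. Bifurcation and Chaos} 29 (2019), 1930001.

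\bibitem{DC} M.-F. Danca, G. Chen, Bifurcation and chaos in a complex model of dissipative medium, \emph{Int. J. Bifurcation and Chaos} 14 (2004), 3409--3447.

\bibitem{DFKC} M.-F. Danca, M. Fe\v{c}kan, N. Kuznetsov, G. Chen, Looking more closely at the Rabinovich-Fabrikant system, \emph{Int. J. Bifurcation and Chaos} 26 (2016), 1650038; arXiv:1509.09206.

\bibitem{DKC} M.-F. Danca, N. Kuznetsov, G. Chen, Unusual dynamics and hidden attractors of the Rabinovich-Fabrikant system, \emph{Nonlinear Dynamics} 88 (2017), 791--805.

\bibitem{HT} S. P. Hastings, W. C. Troy, A proof that the Lorenz equations have a homoclinic orbit, \emph{J. Differential Equations} 113 (1994), 166--188.

\bibitem{KKT} A. P. Kuznetsov, S. P. Kuznetsov, L. V. Turukina, Complex dynamics and chaos in the Rabinovich-Fabrikant model, \emph{Izv. Saratov Univ. Physics} 19 (2019), 4--18.

\bibitem{Leo} G. A. Leonov, General existence conditions of homoclinic trajectories in dissipative systems. Lorenz, Shimizu-Morioka, Lu and Chen systems, \emph{Phys. Lett. A} 376 (2012), 3045--3050.

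\bibitem{Nei} A. I. Neishtadt, Averaging method for systems with separatrix crossing, \emph{Nonlinearity} 30 (2017), 2871--2917.

\bibitem{RF} M. I. Rabinovich, A. L. Fabrikant, Stochastic self-modulation of waves in nonequilibrium media, \emph{Sov. Phys. JETP} 50 (1979), 311--317.

\bibitem{SVM} J. A. Sanders, F. Verhulst, J. Murdock, \emph{Averaging Methods in Nonlinear Dynamical Systems}, 2nd ed., Springer, 2007.

\bibitem{SSTC} L. P. Shilnikov, A. L. Shilnikov, D. V. Turaev, L. O. Chua, \emph{Methods of Qualitative Theory in Nonlinear Dynamics, Part II}, World Scientific, 2001.

\bibitem{Tre} C. Tresser, About some theorems by L. P. \v{S}il'nikov, \emph{Ann. Inst. H. Poincar\'e Phys. Th\'eor.} 40 (1984), 441--461.

\end{thebibliography}

\end{document}
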